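\documentclass[12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\e{\varepsilon}
\def\p{\partial}
\def\Om{\Omega}
\def\om{\omega}
\def\tht{\theta}
\def\a{\alpha}
\def\l{\lambda}
\def\hf{\mathfrak{h}}
\def\Vf{\mathfrak{V}}
\def\cB{\mathcal{B}}
\def\cD{\mathcal{D}}
\def\RR{\mathbb{R}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dvr}{div}
\allowdisplaybreaks

\begin{document}

\title{A short proof of uniform convergence for a perforation along a manifold
with a nonlinear Robin condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a second order elliptic equation in a domain from which small cavities
are removed near a hypersurface. The cavities carry a nonlinear Robin condition,
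and no periodicity is assumed. Borisov and Mukhametrakhimova estimated the
difference between the solution and its homogenized limit in $W_2^1$ and in
$L_2$, uniformly in the right-hand side. We give a short proof of all their
estimates. It compares the two integral identities directly and needs no
auxiliary problems around the cavities. One of their two conditions on the
shapes of the cavities turns out to be unnecessary.
\end{abstract}

\section{Introduction}

Homogenization of domains perforated along a manifold goes back to Marchenko and
Khruslov, see \cite{MK}. Linear and nonlinear Robin conditions on the cavities
were treated in \cite{LOPS}, \cite{GPS}. In the limit the cavities either leave
no trace or produce an interface condition on the manifold. The classical
theorems establish this for each fixed right-hand side.

Estimates that are uniform in the right-hand side, known as operator estimates,
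came later. For a non-periodic perforation along a curve they were proved in
\cite{BCD}, and for a perforation along a hypersurface with a Dirichlet limit in
\cite{BM21}. For cavities spread over the whole domain we refer to \cite{AP},
\cite{KP}, \cite{BK}, \cite{B}, and for the Steklov problem to \cite{KT}.

In \cite{BM}, Borisov and Mukhametrakhimova considered a non-periodic
perforation along a hypersurface $S$ with a nonlinear Robin condition on all
cavities. They obtained operator estimates both when the cavities disappear and
when a nonlinear delta-interaction arises on $S$. Their proof moves integrals
from each cavity to a small sphere, then to a larger sphere, to the face of a
cylinder, and to a shifted copy of $S$. This takes several auxiliary boundary
value problems, one of which is assumed to have a bounded solution. It also
takes a second homogenized problem on the shifted surface, and lemmas from
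\cite{BCD}, \cite{BM21}.

In the present paper we prove the four theorems of \cite{BM} without these
constructions. We use two observations. First, a function on the perforated
domain can be flattened to a constant near each cavity. It then becomes a test
function for the homogenized problem, and the two integral identities can be
subtracted. Second, the surface measure of a cavity and the corresponding bump
of the coefficient on $S$ have almost equal masses and lie in one small ball.
The Poincar\'e inequality in $L_1$ therefore compares them in a single step.
Apart from standard facts on Sobolev and Hilbert spaces, we quote only the
classical local $W_2^2$-regularity, stated in (\ref{reg}).

The theorems are those of \cite{BM}, and the tools have predecessors. Comparison
of forms by means of identification operators is the scheme of Post \cite{P},
applied to perforations in \cite{AP}, \cite{KP}. Subtraction of mean values near
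the cavities is used in \cite{BM}, \cite{B}, and boundary measures of holes are
compared with their limit in dual Sobolev norms in \cite{GKL}. Uniform
Poincar\'e inequalities such as (\ref{poinc}) are known, see \cite{R}. The
$L_2$-estimates use the Aubin--Nitsche duality argument, as does \cite{BM},
following Senik and Pastukhova. Lemma~\ref{l:pot} is an estimate of a type
familiar in potential theory, cf.\ \cite{EFV}. We derive it by the Krein--Lax
argument \cite{L}, which was applied to singular integrals in \cite{FMM}.

Section~\ref{s2} contains the problem and the results, and Section~\ref{s3} the
auxiliary lemmas. The $W_2^1$-estimates are proved in Sections~\ref{s4}
and~\ref{s5}, and the $L_2$-estimates in Section~\ref{s6}.

\section{Statement of the problem and results}\label{s2}

Let $\Om\subseteq\RR^n$, $n\geqslant3$, be a bounded or unbounded domain with a
$C^2$ boundary. Let $S\subset\Om$ be a compact or infinite $C^3$ hypersurface
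without boundary, with unit normal $\nu$. Let $\e>0$ be a small parameter and
$\eta=\eta(\e)\in(0,1]$. We take an at most countable family of points $M_k^\e$
with $\dist(M_k^\e,S)\leqslant R_0\e$, and bounded $C^2$ domains $\om_{k,\e}$
with outer unit normals $\vartheta$. We put
\[
\om_k^\e:=M_k^\e+\e\eta\,\om_{k,\e},\qquad
\tht^\e:=\bigcup_k\om_k^\e,\qquad \Om^\e:=\Om\setminus\overline{\tht^\e}.
\]
By $B_t(M)$ we denote the ball of radius $t$ centered at $M$. The positive
constants $R_0$, $R_2$, $\tau_0$, $\rho_0$ and the constant $b>1$ are
independent of $\e$ and $k$. The conditions are numbered as in \cite{BM}.

\begin{enumerate}
\item[A1.] The map $(s,\tau)\mapsto s+\tau\nu(s)$ is a diffeomorphism of
$S\times(-\tau_0,\tau_0)$ onto the set $\{x:\dist(x,S)<\tau_0\}$, which lies in
$\Om$.
\item[A2.] We have $\om_{k,\e}\subset B_{R_2}(0)$, the sets
$B_{bR_2}(0)\setminus\om_{k,\e}$ are connected, and the balls
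$B_{bR_2\e}(M_k^\e)$ are pairwise disjoint.
\item[A3.] The map $(y,\rho)\mapsto y+\rho\vartheta(y)$ is a bijection of
$\p\om_{k,\e}\times[0,\rho_0]$ onto the outer collar
$\{x\notin\om_{k,\e}:\dist(x,\p\om_{k,\e})\leqslant\rho_0\}$.
\end{enumerate}

Let $A=(A_{ij})$ be a real symmetric matrix with $A_{ij}\in W_\infty^1(\Om)$ and
$A\geqslant c_0>0$. Let $A_j,A_0\in L_\infty(\Om)$ be complex-valued, and let
$\l\in\RR$. A complex-valued function $a(x,u)$, given for
$\dist(x,S)\leqslant\tau_0$ and $u\in\mathbb{C}$, is supposed to satisfy
\begin{equation}\label{a}
a(x,0)=0,\qquad |a(x,u_1)-a(x,u_2)|\leqslant a_0|u_1-u_2|,\qquad
|\nabla_xa(x,u)|\leqslant a_1|u|.
\end{equation}
We write $a(u)$ for the function $a(x,u(x))$. For $f\in L_2(\Om)$ the perturbed
problem is
\[
\mathcal{L}u_\e=f\ \text{ in }\Om^\e,\qquad u_\e=0\ \text{ on }\p\Om,\qquad
\frac{\p u_\e}{\p\mathrm{n}}+a(u_\e)=0\ \text{ on }\p\tht^\e.
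\]
Here $\mathcal{L}:=-\dvr A\nabla+\sum_jA_j\p_j+A_0-\l$, and the conormal
derivative is $-\vartheta\cdot A\nabla$. The homogenized problem, with a
coefficient $\a$ specified below, is
\[
\mathcal{L}u_0=f\ \text{ in }\Om\setminus S,\qquad u_0=0\ \text{ on }\p\Om,\qquad
[u_0]_S=0,\qquad \Big[\frac{\p u_0}{\p\mathrm{n}}\Big]_S+\a\,a(u_0)=0.
\]
Here $[u]_S:=u|_{\tau=+0}-u|_{\tau=-0}$, and the conormal derivative on $S$ is
$-\nu\cdot A\nabla$. For $\a=0$ this is the Dirichlet problem in $\Om$ with no
conditions on $S$.

Solutions are understood in the weak sense. We denote by $(\cdot,\cdot)_G$ and
$\|\cdot\|_{0,G}$ the scalar product and the norm in $L_2(G)$, and by
$\|\cdot\|_{m,G}$ the norm in $W_2^m(G)$. Let $\Vf^\e$ and $\Vf$ be the
subspaces of functions in $W_2^1(\Om^\e)$ and $W_2^1(\Om)$ vanishing on $\p\Om$,
and let
\[
\hf_G(u,v):=(A\nabla u,\nabla v)_G+\sum_j(A_j\p_ju,v)_G+((A_0-\l)u,v)_G.
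\]
Then $u_\e\in\Vf^\e$ and $u_0\in\Vf$ are defined by the identities
\begin{align}
\hf_{\Om^\e}(u_\e,\phi)+(a(u_\e),\phi)_{\p\tht^\e}&=(f,\phi)_{\Om^\e},
&&\phi\in\Vf^\e,\label{Pe}\\
\hf_\Om(u_0,\phi)+(\a\,a(u_0),\phi)_S&=(f,\phi)_\Om,&&\phi\in\Vf.\label{P0}
\end{align}

To describe the delta-interaction, we fix a smooth function $\zeta\geqslant0$
such that $\zeta(t)=0$ for $t\geqslant1$ and
$\int_{\RR^{n-1}}\zeta(|y|)\,dy=1$. Let $M_{k,\bot}^\e$ be the projection of
$M_k^\e$ onto $S$. On $S$ we define
\[
\a^\e:=\sum_k\a_k^\e,\qquad
\a_k^\e(x):=\frac{\eta^{n-1}|\p\om_{k,\e}|}{R_2^{n-1}}\,
\zeta\bigg(\frac{|x-M_{k,\bot}^\e|}{\e R_2}\bigg).
\]
Let $\varpi:=\{x:0<\tau<\tau_0/2\}$. For $\beta\in L_\infty(S)$ we denote by
$\|\beta\|_S$ the best constant in the inequality
\begin{equation}\label{mult}
|(\beta u,v)_S|\leqslant\|\beta\|_S\|u\|_{1,\varpi}\|v\|_{1,\varpi},
\qquad u,v\in W_2^1(\varpi).
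\end{equation}
\begin{enumerate}
\item[A5.] There is $\a^0\in W_\infty^1(S)$ such that
$\|\a^\e-\a^0\|_S\leqslant\kappa(\e)$, where $\kappa(\e)\to0$ as $\e\to0$.
\end{enumerate}

In the following theorems $\e$ is sufficiently small. The constants $C$ may
depend on $\l$, but not on $\e$, $\eta$ or $f$. We abbreviate
\[
\sigma:=\e\eta+\e^{\frac12}\eta^{\frac n2},\qquad \mu:=\e\eta+\eta^{n-1}.
\]

\begin{theorem}\label{th1}
Assume A1--A3 and let $\a=0$. There is $\l_0$, independent of $\e$, $\eta$ and
$f$, such that for $\l<\l_0$ problems (\ref{Pe}), (\ref{P0}) are uniquely
solvable and
\begin{align}
\|u_\e-u_0\|_{W_2^1(\Om^\e)}&\leqslant C\sigma\|f\|_{L_2(\Om)}
&&\text{if }a\equiv0,\label{t1a}\\
\|u_\e-u_0\|_{W_2^1(\Om^\e)}&\leqslant C\mu\|f\|_{L_2(\Om)}
&&\text{for arbitrary }a.\label{t1b}
\end{align}
\end{theorem}

\begin{theorem}\label{th2}
Assume A1--A3, A5 and let $\a=\a^0$. There is $\l_0$, independent of $\e$,
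$\eta$ and $f$, such that for $\l<\l_0$ problems (\ref{Pe}), (\ref{P0}) are
uniquely solvable and
\begin{equation}\label{t2}
\|u_\e-u_0\|_{W_2^1(\Om^\e)}\leqslant C(\e^{\frac12}+\kappa)\|f\|_{L_2(\Om)}.
\end{equation}
\end{theorem}

\begin{theorem}\label{th3}
In the setting of Theorem~\ref{th1}, let $A_j\in W_\infty^1(\Om)$,
$j=1,\ldots,n$. If $a\equiv0$, then
\begin{equation}\label{t3a}
\|u_\e-u_0\|_{L_2(\Om^\e)}\leqslant C(\e^2\eta^2+\e\eta^n)\|f\|_{L_2(\Om^\e)}
+C\sigma\|f\|_{L_2(\tht^\e)},
\end{equation}
and for arbitrary $a$,
\begin{equation}\label{t3b}
\|u_\e-u_0\|_{L_2(\Om^\e)}\leqslant C(\e^2\eta+\eta^{n-1})\|f\|_{L_2(\Om^\e)}
+C\sigma\|f\|_{L_2(\tht^\e)}.
\end{equation}
\end{theorem}

\begin{theorem}\label{th4}
In the setting of Theorem~\ref{th2}, let $A_j\in W_\infty^1(\Om)$,
$j=1,\ldots,n$. Then
\begin{equation}\label{t4}
\|u_\e-u_0\|_{L_2(\Om^\e)}\leqslant C(\e+\kappa)\|f\|_{L_2(\Om^\e)}
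+C\sigma\|f\|_{L_2(\tht^\e)}.
\end{equation}
\end{theorem}

We now compare these statements with Theorems 1--4 of \cite{BM}. The rates are
the same, and (\ref{t1b}), (\ref{t3b}) give convergence when $\eta\to0$. We do
not need Condition A4 of \cite{BM}, which postulates a bounded solution of a
divergence problem around each cavity. Nor do we need the assumption that each
$\om_{k,\e}$ contains a ball of fixed radius. Condition A3 is one-sided and
admits cavities with arbitrarily thin parts, so we do not rely on a uniformly
bounded extension operator.

The norm $\|\beta\|_S$ is defined in \cite{BM} as
$\sup_\Phi\|U^N_{\beta\Phi}\|_{1,\varpi}/\|U^D_\Phi\|_{1,\varpi}$. There
$U^N_{\beta\Phi}$ is the element of $W_2^1(\varpi)$ representing the functional
$v\mapsto(\beta\Phi,v)_S$, and $U^D_\Phi$ is the extension of $\Phi$ of least
norm. This is exactly the best constant in (\ref{mult}). Examples in which A5
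holds are given in \cite[Sect.~3]{BM}.

We have also made a few conventions of \cite{BM} explicit. The
$\tau_0$-neighbourhood of $S$ lies in $\Om$. The function $\zeta$ is normalized
over $\RR^{n-1}$, as in \cite[Sect.~6]{BM}, and overlapping bumps $\a_k^\e$ are
added. The conormal on $S$ is oriented so that the surface terms in (\ref{Pe})
and (\ref{P0}) have the same sign. Connectedness in A2 is stated in
$B_{bR_2}(0)$ rather than in $B_{R_2}(0)$. This excludes only a hollow shell
with outer boundary $|x|=R_2$, which would disconnect $\Om^\e$.

For Theorem~\ref{th4} our argument supplies an additional step. In the arXiv
version of \cite{BM}, the term containing $a(u_\e)-a(u_0)$ is handled by an
estimate of order $\e^2\eta^2+\eta^{2(n-1)}$ taken from the proof of
Theorem~\ref{th3}. That bound is not small unless $\eta\to0$. We include this
term in the dual problem instead, and this is the only reason for
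Lemma~\ref{l:pot}.

\section{Auxiliary lemmas}\label{s3}

Conditions A1--A3 are assumed throughout. The constants $C$, $c>0$ are
independent of $\e$, $\eta$, $k$ and of the functions being estimated. We put
$r:=\e\eta$, $R:=R_0+bR_2$ and
\begin{gather*}
B^k:=B_{bR_2r}(M_k^\e),\qquad D^k:=B^k\setminus\overline{\om_k^\e},\qquad
Q^k:=B_{R\e}(M_k^\e),\\
\cB:=\bigcup_kB^k,\qquad \cD:=\bigcup_kD^k,\qquad
\Pi:=\{|\tau|<\tau_0/2\},\qquad \Pi^\e:=\{|\tau|<2R\e\}.
\end{gather*}
Then $B^k\subset Q^k\subset\Pi^\e$. By A2, the balls $B^k$ are disjoint and the
balls $Q^k$ have uniformly bounded overlap. Since
$\e^{1/2}\eta^{n/2}=(r\eta^{n-1})^{1/2}$, we have
\begin{equation}\label{sig}
r\leqslant\sigma\leqslant2\min\{\mu,\e^{\frac12}\}.
\end{equation}
By A1, the principal curvatures of $S$ do not exceed $1/\tau_0$ in modulus.
Hence in $\Pi$ the second derivatives of $\tau$ are bounded, and the Jacobian of
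the variables $(s,\tau)$ is bounded above and below. Moreover, in a ball of
fixed radius around each of its points, $S$ is a graph over the tangent plane
with uniformly bounded second derivatives.

\begin{lemma}\label{l:layer}
For $u\in W_2^1(\Pi)$ we have
\begin{equation}\label{lay1}
\|u\|_{0,S}^2+\e^{-1}\|u\|_{0,\Pi^\e}^2\leqslant C\|u\|_{0,\Pi}\|u\|_{1,\Pi}.
\end{equation}
If also $u\in W_2^2(\Pi\setminus S)$, then
\begin{equation}\label{lay2}
\|u\|_{1,\Pi^\e}\leqslant C\e^{\frac12}\|u\|_{2,\Pi\setminus S}.
\end{equation}
\end{lemma}

\begin{proof}
On each normal segment $0<\pm\tau<\tau_0/2$ we use the one-dimensional
inequality $\sup|u|^2\leqslant C\|u\|_{L_2}\|u\|_{W_2^1}$, and then integrate
over $S$. This gives (\ref{lay1}) on each side of $S$ separately. Applying it to
$u$ and $\nabla u$ gives (\ref{lay2}).
\end{proof}

The shapes of the cavities enter only through the next lemma. By $\la w\ra_G$ we
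denote the mean value of $w$ over $G$.

\begin{lemma}\label{l:cav}
We have $|\p\om_{k,\e}|\leqslant C$ and
\begin{gather}
r\|w\|_{L_p(\p\om_k^\e)}^p\leqslant
C\big(\|w\|_{L_p(D^k)}^p+r^p\|\nabla w\|_{L_p(D^k)}^p\big),
\qquad w\in W_p^1(D^k),\quad p=1,2,\label{trace}\\
\|w-\la w\ra_{D^k}\|_{0,D^k}\leqslant Cr\|\nabla w\|_{0,D^k},
\qquad w\in W_2^1(D^k).\label{poinc}
\end{gather}
\end{lemma}

\begin{proof}
By scaling and density it suffices to consider smooth $w$ on
$D:=B\setminus\overline\om$, where $B:=B_{bR_2}(0)$ and $\om:=\om_{k,\e}$. We
may assume that $\rho_0<(b-1)R_2$. Put $\delta:=\rho_0/4$ and
$D':=\{x\in B:\dist(x,\om)\geqslant\delta\}$.

By A3, the coordinate $\rho$ equals the distance to $\om$. So a ball of radius
$\rho_0$ touches $\om$ from outside at each boundary point, and the principal
curvatures satisfy $\varkappa_i\geqslant-1/\rho_0$. The Jacobian
$j(y,\rho)=\prod_i(1+\rho\varkappa_i(y))$ therefore obeys
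$j(y,t)\leqslant2^{n-1}j(y,\rho)$ for $0\leqslant t\leqslant\rho\leqslant2\delta$.
Integrating $\p_\rho w$ from $t\in[0,\delta]$ to $t'\in[\delta,2\delta]$, we get
\[
|w(y,t)|^pj(y,t)\leqslant C|w(y,t')|^pj(y,t')
+C\int_0^{2\delta}|\nabla w(y,\rho)|^pj(y,\rho)\,d\rho.
\]
We integrate this in $y$ and $t'$, and then either set $t=0$ or integrate in
$t$. The result is
\begin{equation}\label{collar}
\|w\|_{L_p(\p\om)}^p+\|w\|_{L_p(D)}^p\leqslant
C\big(\|w\|_{L_p(D')}^p+\|\nabla w\|_{L_p(D)}^p\big).
\end{equation}
This proves (\ref{trace}), and $w=1$ gives the bound for the area.

The set $D'$ is connected. Indeed, it is the image of $B\setminus\om$ under the
continuous map that sends $(y,\rho)$ to $(y,\delta)$ for $\rho\leqslant\delta$
and fixes all other points. Cover $B$, once and for all, by finitely many open
convex subsets of diameter less than $\delta$. Let $G$ be the union of those
that meet $D'$. Then $D'\subset G\subset D$ and $G$ is connected. The Poincar\'e
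inequality holds on $G$, because it holds on bounded convex sets and passes to
the union of two overlapping open sets. Its constant is uniform, since there are
only finitely many possible sets $G$. Now (\ref{collar}) for $w-\la w\ra_G$
gives $\|w-\la w\ra_G\|_{0,D}\leqslant C\|\nabla w\|_{0,D}$. Replacing
$\la w\ra_G$ by $\la w\ra_D$ does not increase the left-hand side.
\end{proof}

Choose $\chi_k\in C_0^\infty(B^k)$ with $0\leqslant\chi_k\leqslant1$,
$|\nabla\chi_k|\leqslant C/r$, and $\chi_k=1$ near $\overline{B_{R_2r}(M_k^\e)}$.
For $v\in\Vf^\e$ we define a function on the whole of $\Om$ by
\[
Jv:=(1-\chi_k)v+\chi_k\la v\ra_{D^k}\quad\text{in }B^k,\qquad
Jv:=v\quad\text{outside }\cB.
\]

\begin{lemma}\label{l:J}
The operator $J$ maps $\Vf^\e$ into $\Vf$, and
\begin{gather}
\|Jv\|_{0,\Om}\leqslant C\|v\|_{0,\Om^\e},\qquad
\|\nabla Jv\|_{0,\Om}\leqslant C\|\nabla v\|_{0,\Om^\e},\label{J1}\\
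\|v-Jv\|_{0,\Om^\e}\leqslant Cr\|\nabla v\|_{0,\Om^\e},\qquad
\|v-Jv\|_{0,\p\tht^\e}\leqslant Cr^{\frac12}\|\nabla v\|_{0,\Om^\e}.\label{J2}
\end{gather}
\end{lemma}

\begin{proof}
The first estimate follows from $|B^k|\leqslant C|D^k|$. In $D^k$ we have
$v-Jv=\chi_k(v-\la v\ra_{D^k})$, while $Jv$ is constant in $\om_k^\e$. The other
three estimates thus follow from (\ref{poinc}) and (\ref{trace}) by summing over
$k$.
\end{proof}

\begin{lemma}\label{l:small}
For $U\in W_2^1(\Pi)$ and $v\in\Vf^\e$ we have
\begin{align}
\|U\|_{0,\cB}&\leqslant C\sigma\|U\|_{1,\Pi},\label{vol}\\
\|U\|_{0,\p\tht^\e}^2&\leqslant C\big(r\|\nabla U\|_{0,\Pi^\e}^2
+\eta^{n-1}\|U\|_{0,\Pi}\|U\|_{1,\Pi}\big),\label{trU}\\
\|v\|_{0,\p\tht^\e}^2&\leqslant C\big(r\|\nabla v\|_{0,\Om^\e}^2
+\eta^{n-1}\|v\|_{0,\Om^\e}\|v\|_{1,\Om^\e}\big)
\leqslant C\mu\|v\|_{1,\Om^\e}^2.\label{trv}
\end{align}
\end{lemma}

\begin{proof}
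Let $p\in\{1,2\}$, so that $p<n$. For $w\in W_p^1(Q^k)$ put
$w_k:=w-\la w\ra_{Q^k}$. The H\"older inequality and the scale-invariant
Sobolev--Poincar\'e inequality give
\[
\|w_k\|_{L_p(B^k)}\leqslant|B^k|^{\frac1n}\|w_k\|_{L_{np/(n-p)}(Q^k)}
\leqslant Cr\|\nabla w\|_{L_p(Q^k)}.
\]
Together with (\ref{trace}), this yields
\begin{equation}\label{osc}
\|w_k\|_{L_p(B^k)}^p+r\|w_k\|_{L_p(\p\om_k^\e)}^p
\leqslant Cr^p\|\nabla w\|_{L_p(Q^k)}^p.
\end{equation}
Take $p=2$ and $w=U$. We have $|B^k|+r|\p\om_k^\e|\leqslant Cr^n$ and
$|\la U\ra_{Q^k}|^2\leqslant C\e^{-n}\|U\|_{0,Q^k}^2$. Summation over $k$ gives
\[
\|U\|_{0,\cB}^2+r\|U\|_{0,\p\tht^\e}^2\leqslant
C\big(r^2\|\nabla U\|_{0,\Pi^\e}^2+\eta^n\|U\|_{0,\Pi^\e}^2\big).
\]
By (\ref{lay1}), this implies (\ref{vol}) and (\ref{trU}). Estimate (\ref{trv})
follows from (\ref{trU}) for $U=Jv$ and Lemma~\ref{l:J}.
\end{proof}

The next lemma passes from the cavities to $S$.

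\begin{lemma}\label{l:surf}
Assume A5. For $U,V\in\Vf$ we have
\begin{align*}
\big|(\a^0a(U),V)_S-(a(U),V)_{\p\tht^\e}\big|
\leqslant{}&C\kappa\|U\|_{1,\Om}\|V\|_{1,\Om}\\
&+C\e^{\frac12}\big(\|U\|_{1,\Pi^\e}\|V\|_{1,\Om}
+\|U\|_{1,\Om}\|V\|_{1,\Pi^\e}\big).
\end{align*}
\end{lemma}

\begin{proof}
By (\ref{a}), $a(U)\in W_2^1(\Pi)$, with $|a(U)|\leqslant C|U|$ and
$|\nabla a(U)|\leqslant C(|U|+|\nabla U|)$. By (\ref{mult}) and A5, replacing
$\a^0$ with $\a^\e$ costs at most $C\kappa\|U\|_{1,\Om}\|V\|_{1,\Om}$.

Put $w:=a(U)\overline V$ and $w_k:=w-\la w\ra_{Q^k}$. Then
\[
\int_S\a_k^\e w\,ds-\int_{\p\om_k^\e}w\,ds
=\int_S\a_k^\e w_k\,ds-\int_{\p\om_k^\e}w_k\,ds
+\la w\ra_{Q^k}\bigg(\int_S\a_k^\e\,ds-|\p\om_k^\e|\bigg).
\]
Each of the three terms on the right is at most $C\|w\|_{W_1^1(Q^k)}$ in
modulus, as we now check.

The function $\a_k^\e$ is bounded by $C$, and the normal segments of length
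$(b-1)R_2\e$ issuing from its support lie in $Q^k$. Integration along them
bounds the first term by $C\int_{Q^k}(\e^{-1}|w_k|+|\nabla w|)\,dx$, and the
Poincar\'e inequality in $Q^k$ applies. For the second term we use (\ref{osc})
with $p=1$. For the third, write $S$ as a graph over the tangent plane at
$M_{k,\bot}^\e$, with coordinate $y=O(\e)$. Then $|x-M_{k,\bot}^\e|=|y|+O(\e^2)$
and $ds=(1+O(\e))\,dy$. The normalization of $\zeta$ gives
\[
\int_S\a_k^\e\,ds=r^{n-1}|\p\om_{k,\e}|(1+O(\e))=|\p\om_k^\e|+O(\e^n),
\]
while $|\la w\ra_{Q^k}|\leqslant C\e^{-n}\|w\|_{L_1(Q^k)}$.

Summing over $k$, we obtain
\[
\bigg|\int_S\a^\e w\,ds-\int_{\p\tht^\e}w\,ds\bigg|
\leqslant C\|w\|_{W_1^1(\Pi^\e)}
\leqslant C\big(\|U\|_{1,\Pi^\e}\|V\|_{0,\Pi^\e}
+\|U\|_{0,\Pi^\e}\|V\|_{1,\Pi^\e}\big).
\]
It remains to apply (\ref{lay1}) to the two $L_2$-norms.
\end{proof}

We now state the regularity result that we use. Let $W_2^{1/2}(S)$ be the space
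of traces on $S$ of functions in $W_2^1(\varpi)$, with the quotient norm
$\|\cdot\|_{1/2}$. Suppose that $u\in\Vf$, $F\in L_2(\Om)$ and $g\in L_2(S)$
satisfy
\begin{equation}\label{eqg}
(A\nabla u,\nabla\phi)_\Om=(F,\phi)_\Om+(g,\phi)_S,\qquad\phi\in\Vf.
\end{equation}
If $g\in W_2^{1/2}(S)$, then
\begin{equation}\label{reg}
\|u\|_{2,\Pi\setminus S}\leqslant
C\big(\|u\|_{1,\Om}+\|F\|_{0,\Om}+\|g\|_{1/2}\big),
\end{equation}
and for $g=0$ one can replace $\Pi\setminus S$ by $\Pi$. These are the classical
local estimates for Lipschitz coefficients, in the interior
\cite[Thm.~8.8]{GT} and at a $C^{1,1}$ interface \cite[Thm.~4.20]{McL}. They are
summed over a covering of $\Pi$ by balls of fixed radii with bounded overlap.
The local constants are uniform by A1.

\begin{lemma}\label{l:solv}
Let $\a=0$ or $\a=\a^0$. There is $\l_0$ such that, for $\l<\l_0$ and small
$\e$,
\begin{align}
\RE\hf_{\Om^\e}(v,v)-a_0\|v\|_{0,\p\tht^\e}^2&\geqslant c\|v\|_{1,\Om^\e}^2,
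&&v\in\Vf^\e,\label{coe}\\
\RE\hf_\Om(V,V)-a_0\|\a\|_{L_\infty(S)}\|V\|_{0,S}^2&\geqslant c\|V\|_{1,\Om}^2,
&&V\in\Vf.\label{co0}
\end{align}
Problems (\ref{Pe}), (\ref{P0}) are then uniquely solvable, and
\begin{equation}\label{u0}
\|u_0\|_{1,\Om}+\e^{-\frac12}\|u_0\|_{1,\Pi^\e}\leqslant C\|f\|_{0,\Om}.
\end{equation}
If $\a=0$, then also
\begin{equation}\label{u00}
\|u_0\|_{2,\Pi}+\sigma^{-1}\|u_0\|_{1,\cB}\leqslant C\|f\|_{0,\Om}.
\end{equation}
\end{lemma}

\begin{proof}
We have
$\RE\hf_G(v,v)\geqslant\frac{c_0}2\|\nabla v\|_{0,G}^2-(C+\l)\|v\|_{0,G}^2$. By
(\ref{trv}), (\ref{lay1}) and Young's inequality, for small $\e$ the subtracted
terms in (\ref{coe}), (\ref{co0}) are at most $c_0/4$ times the squared norm of
the gradient plus $C$ times the squared $L_2$-norm. These constants do not
depend on $\l$, which proves (\ref{coe}) and (\ref{co0}).

Consequently, each problem has the form $\mathcal{A}u=\tilde f$, where
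$\mathcal{A}$ is a Lipschitz and strongly monotone map of a Hilbert space. The
map $u\mapsto u-t(\mathcal{A}u-\tilde f)$ is a contraction for small $t>0$, so
there is a unique solution. Taking $\phi=u_0$ in (\ref{P0}), we get
$\|u_0\|_{1,\Om}\leqslant C\|f\|_{0,\Om}$.

The function $u_0$ satisfies (\ref{eqg}) with $g=-\a\,a(u_0)$ and
$\|F\|_{0,\Om}+\|g\|_{1/2}\leqslant C\|f\|_{0,\Om}$. Here we extend $\a$ to
$\varpi$ as a constant along the normals. Now (\ref{reg}) and (\ref{lay2}) give
(\ref{u0}). For $\a=0$, (\ref{reg}) and (\ref{vol}), applied to $u_0$ and
$\nabla u_0$, give (\ref{u00}).
\end{proof}

The last lemma is needed only for Theorem~\ref{th4}.

\begin{lemma}\label{l:pot}
If (\ref{eqg}) holds with $g\in L_2(S)$, then
\[
\|u\|_{1,\Pi^\e}\leqslant
C\e^{\frac12}\big(\|u\|_{1,\Om}+\|F\|_{0,\Om}+\|g\|_{0,S}\big).
\]
\end{lemma}

\begin{proof}
Equip $\Vf$ with the scalar product
$\mathfrak{q}(u,\phi):=(A\nabla u,\nabla\phi)_\Om+(u,\phi)_\Om$. Define
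$V_g\in\Vf$ by $\mathfrak{q}(V_g,\phi)=(g,\phi)_S$ for all $\phi\in\Vf$, so that
$\|V_g\|_{1,\Om}\leqslant C\|g\|_{0,S}$. The difference $u-V_g$ satisfies
(\ref{eqg}) without the surface term, and is covered by (\ref{reg}) and
(\ref{lay2}). In view of (\ref{lay1}), it remains to bound, uniformly in $\e$,
the norm of the bounded self-adjoint operator $K$ in $L_2(S)$ defined by
\[
(Kg,h)_S:=\e^{-1}(\nabla V_g,\nabla V_h)_{\Pi^\e}.
\]

We first bound $K$ in $W_2^{1/2}(S)$. Let $g\in W_2^{1/2}(S)$. Let $Z$ be
$\nabla V_g$ multiplied by a fixed cut-off function of $\tau$, equal to $1$ for
$|\tau|<\tau_0/4$ and to $0$ for $|\tau|>\tau_0/3$. With $N:=\nabla|\tau|$, we
put
\[
\varphi:=\frac{Z\cdot N}{AN\cdot N},\qquad Y:=Z-\varphi AN,\qquad
\Theta_{ij}:=Y_iN_j-Y_jN_i,\qquad \psi:=\min\{|\tau|/\e,\,2R\}.
\]
By (\ref{reg}), the norms of $\varphi$ and $\Theta_{ij}$ in
$W_2^1(\Pi\setminus S)$ are at most $C\|g\|_{1/2}$. Since $Y\cdot N=0$, we have
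$Z=(\varphi A+\Theta)N$. Also, $\nabla\psi=N/\e$ in $\Pi^\e$ and $\nabla\psi=0$
elsewhere. Hence
\[
(Kg,h)_S=\sum_{i,j}\int_\Pi(\varphi A_{ij}+\Theta_{ij})\,\p_j\psi\,
\p_i\overline{V_h}\,dx.
\]
The functions $\psi\varphi$ and $\psi\Theta_{ij}$ vanish on $S$ and belong to
$\Vf$. Therefore $\mathfrak{q}(\psi\varphi,V_h)=(\psi\varphi,h)_S=0$. Moreover,
$\sum_{i,j}\int\p_j(\psi\Theta_{ij})\p_i\overline{V_h}\,dx=0$, because $\Theta$
is antisymmetric: approximate $V_h$ by smooth functions and integrate by parts.
Subtracting these two identities from the last formula removes the derivative
from $\psi$:
\[
(Kg,h)_S=-\int_{\Pi\setminus S}\psi\Big(\varphi\overline{V_h}
+\sum_{i,j}(A_{ij}\p_j\varphi+\p_j\Theta_{ij})\,\p_i\overline{V_h}\Big)dx.
\]
As $0\leqslant\psi\leqslant2R$, the right-hand side is the value at $V_h$ of an
antilinear functional on $\Vf$ of norm at most $C\|g\|_{1/2}$. By the Riesz
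theorem it equals $\mathfrak{q}(W,V_h)=(W,h)_S$, where $W$ does not depend on
$h$ and $\|W\|_{1,\Om}\leqslant C\|g\|_{1/2}$. Thus $Kg=W|_S$, and
$\|Kg\|_{1/2}\leqslant C_*\|g\|_{1/2}$ with $C_*$ independent of $\e$.

Now let $g\in W_2^{1/2}(S)$ and $\|g\|_{0,S}=1$. By self-adjointness,
$\|K^mg\|_{0,S}^2\leqslant\|K^{2m}g\|_{0,S}$. For $m=2^l$ it follows that
\[
\|Kg\|_{0,S}^m\leqslant\|K^mg\|_{0,S}\leqslant C\,C_*^m\|g\|_{1/2}.
\]
Taking $m$-th roots and letting $l\to\infty$, we get
$\|Kg\|_{0,S}\leqslant C_*$. Since $W_2^{1/2}(S)$ is dense in $L_2(S)$, the norm
of $K$ is at most $C_*$.
\end{proof}

\section{Homogenized problem without conditions on $S$}\label{s4}

In this section we prove Theorem~\ref{th1}. Solvability, here and in
Theorem~\ref{th2}, is given by Lemma~\ref{l:solv}. The first two steps apply to
both choices of $\a$.

First, it suffices to prove all four theorems when $f=0$ in $\tht^\e$. Indeed,
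replacing $f$ by zero in $\tht^\e$ does not change $u_\e$. By (\ref{co0}) and
(\ref{vol}), the resulting change $z$ of $u_0$ satisfies
\[
c\|z\|_{1,\Om}^2\leqslant|(f,z)_{\tht^\e}|
\leqslant C\sigma\|f\|_{0,\tht^\e}\|z\|_{1,\Om}.
\]
The error $C\sigma\|f\|_{0,\tht^\e}$ is the last term in
(\ref{t3a})--(\ref{t4}), and by (\ref{sig}) it is admissible in
(\ref{t1a})--(\ref{t2}). From now on $f=0$ in $\tht^\e$, and we write
\[
\|f\|:=\|f\|_{0,\Om^\e},\qquad v:=u_\e-u_0\in\Vf^\e,\qquad w:=Jv\in\Vf.
\]

Second, we take $\phi=v$ in (\ref{Pe}) and $\phi=w$ in (\ref{P0}), and subtract.
Since $w=v$ outside $\cB$, we obtain
\begin{align*}
\hf_{\Om^\e}(v,v)+(a(u_\e)-a(u_0),v)_{\p\tht^\e}
&=(f,v-w)_{\Om^\e}+\hf_\cB(u_0,w)-\hf_\cD(u_0,v)+I,\\
I&:=(\a\,a(u_0),w)_S-(a(u_0),v)_{\p\tht^\e}.
\end{align*}
We apply (\ref{a}) and (\ref{coe}) on the left, and Lemma~\ref{l:J} on the
right:
\begin{equation}\label{main}
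\|v\|_{1,\Om^\e}^2\leqslant
C\big(r\|f\|+\|u_0\|_{1,\cB}\big)\|v\|_{1,\Om^\e}+C|I|.
\end{equation}

Now let $\a=0$. Then $\|u_0\|_{1,\cB}\leqslant C\sigma\|f\|$ by (\ref{u00}). If
$a\equiv0$, then $I=0$, and (\ref{t1a}) follows. For arbitrary $a$,
(\ref{trv}) gives
\[
|I|\leqslant a_0\|u_0\|_{0,\p\tht^\e}\|v\|_{0,\p\tht^\e}
\leqslant C\mu\|f\|\,\|v\|_{1,\Om^\e},
\]
and (\ref{t1b}) follows, since $\sigma\leqslant2\mu$. Theorem~\ref{th1} is
proved.

\section{Homogenized problem with a delta-interaction}\label{s5}

Here we prove Theorem~\ref{th2}. Let $\a=\a^0$ in (\ref{main}). By (\ref{u0}),
$\|u_0\|_{1,\cB}\leqslant\|u_0\|_{1,\Pi^\e}\leqslant C\e^{1/2}\|f\|$. We write
\[
I=\big[(\a^0a(u_0),w)_S-(a(u_0),w)_{\p\tht^\e}\big]+(a(u_0),w-v)_{\p\tht^\e}.
\]
By Lemma~\ref{l:surf} and (\ref{J1}), the bracket is at most
$C(\e^{1/2}+\kappa)\|f\|\,\|v\|_{1,\Om^\e}$ in modulus. By (\ref{trv}) and
(\ref{J2}), the last term is at most $C\e^{1/2}\|f\|\,\|v\|_{1,\Om^\e}$. So
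(\ref{main}) yields (\ref{t2}), and Theorem~\ref{th2} is proved.

\section{Convergence in the $L_2$-norm}\label{s6}

We keep the notation of Section~\ref{s4}. By (\ref{J2}),
\begin{equation}\label{vw}
\|v\|_{0,\Om^\e}\leqslant\|w\|_{0,\Om}+Cr\|v\|_{1,\Om^\e},
\end{equation}
so we have to estimate $\|w\|_{0,\Om}$. Put $U:=u_0+w$. Then $U=u_\e$ outside
$\cB$, and $U-u_\e=w-v$ in $\Om^\e$. On $S$ we define
\[
\beta:=\a\,\frac{a(U)-a(u_0)}{w}\quad\text{where }w\ne0,\qquad
\beta:=0\quad\text{elsewhere}.
\]
Then $|\beta|\leqslant a_0\|\a\|_{L_\infty(S)}$. By (\ref{co0}) and the
Lax--Milgram lemma, there is $V\in\Vf$ such that
\begin{equation}\label{dual}
\hf_\Om(\phi,V)+(\beta\phi,V)_S=(\phi,w)_\Om,\qquad\phi\in\Vf.
\end{equation}
Since $A_j\in W_\infty^1(\Om)$, the function $V$ satisfies (\ref{eqg}) with
$F=w+\sum_j\p_j(\overline{A_j}V)-(\overline{A_0}-\l)V$ and $g=-\overline\beta V$.
Moreover,
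\begin{equation}\label{V}
\|V\|_{1,\Om}+\|F\|_{0,\Om}+\|g\|_{0,S}\leqslant C\|w\|_{0,\Om}.
\end{equation}
We take $\phi=w$ in (\ref{dual}), and then use (\ref{P0}) and (\ref{Pe}) with
$\phi=V$:
\begin{align*}
\|w\|_{0,\Om}^2&=\hf_\Om(U,V)+(\a\,a(U),V)_S-(f,V)_{\Om^\e}
=\hf_\cB(U,V)-\hf_\cD(u_\e,V)+I',\\
I'&:=(\a\,a(U),V)_S-(a(u_\e),V)_{\p\tht^\e}.
\end{align*}
Hence, by (\ref{J1}),
\begin{equation}\label{main2}
\|w\|_{0,\Om}^2\leqslant
C\big(\|u_0\|_{1,\cB}+\|v\|_{1,\Om^\e}\big)\|V\|_{1,\cB}+|I'|.
\end{equation}

\subsection{Proof of Theorem~\ref{th3}}

Here $\a=0$, so $g=0$. By (\ref{reg}), (\ref{V}) and (\ref{vol}),
\[
\|V\|_{2,\Pi}\leqslant C\|w\|_{0,\Om},\qquad
\|V\|_{1,\cB}\leqslant C\sigma\|w\|_{0,\Om}.
\]
If $a\equiv0$, then $I'=0$, and (\ref{main2}), (\ref{u00}), (\ref{t1a}) give
$\|w\|_{0,\Om}\leqslant C\sigma^2\|f\|$. With (\ref{vw}) this proves
(\ref{t3a}).

For arbitrary $a$, put $\gamma:=\e^2\eta+\eta^{n-1}$ and note that
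$\mu^2\leqslant2\gamma$. By (\ref{u00}), (\ref{t1b}) and (\ref{sig}), the first
term on the right in (\ref{main2}) is at most $C\mu^2\|f\|\,\|w\|_{0,\Om}$. By
(\ref{trU}) and (\ref{lay2}) for $V$ and $u_0$, and by (\ref{trv}) and
(\ref{t1b}) for $v$,
\[
\|V\|_{0,\p\tht^\e}^2\leqslant C\gamma\|w\|_{0,\Om}^2,\qquad
\|u_0\|_{0,\p\tht^\e}^2\leqslant C\gamma\|f\|^2,\qquad
\|v\|_{0,\p\tht^\e}^2\leqslant C\mu^3\|f\|^2\leqslant C\gamma\|f\|^2.
\]
Thus $|I'|\leqslant a_0\|u_0+v\|_{0,\p\tht^\e}\|V\|_{0,\p\tht^\e}
\leqslant C\gamma\|f\|\,\|w\|_{0,\Om}$. So
$\|w\|_{0,\Om}\leqslant C\gamma\|f\|$, and (\ref{vw}) gives (\ref{t3b}).
Theorem~\ref{th3} is proved.

\subsection{Proof of Theorem~\ref{th4}}

Lemma~\ref{l:pot} and (\ref{V}) give the first estimate below. The other two
follow from (\ref{u0}), (\ref{t2}) and (\ref{J1}):
\begin{gather*}
\|V\|_{1,\Pi^\e}\leqslant C\e^{\frac12}\|w\|_{0,\Om},\qquad
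\|U\|_{1,\Om}\leqslant C\|f\|,\\
\|u_0\|_{1,\Pi^\e}+\|U\|_{1,\Pi^\e}+\|v\|_{1,\Om^\e}
\leqslant C(\e^{\frac12}+\kappa)\|f\|.
\end{gather*}
Since $\cB\subset\Pi^\e$, the first term on the right in (\ref{main2}) is at
most $C(\e+\kappa)\|f\|\,\|w\|_{0,\Om}$. Next,
\[
I'=\big[(\a^0a(U),V)_S-(a(U),V)_{\p\tht^\e}\big]+(a(U)-a(u_\e),V)_{\p\tht^\e}.
\]
By Lemma~\ref{l:surf}, the bracket obeys the same bound. So does the last term,
because by (\ref{J2}) and (\ref{trU}) its modulus is at most
\[
a_0\|w-v\|_{0,\p\tht^\e}\|V\|_{0,\p\tht^\e}
\leqslant C\e^{\frac12}\|v\|_{1,\Om^\e}\|w\|_{0,\Om}.
\]
Therefore $\|w\|_{0,\Om}\leqslant C(\e+\kappa)\|f\|$, and (\ref{vw}) gives
(\ref{t4}). Theorem~\ref{th4} is proved.

\begin{thebibliography}{99}

\bibitem{AP} C.~Ann\'e, O.~Post, Wildly perturbed manifolds: norm resolvent and
spectral convergence, J. Spectr. Theory 11 (2021), 229--279.

\bibitem{B} D.~I.~Borisov, Operator estimates for non-periodically perforated
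domains: disappearance of cavities, arXiv:2210.12749.

\bibitem{BCD} D.~Borisov, G.~Cardone, T.~Durante, Homogenization and norm
resolvent convergence for elliptic operators in a strip perforated along a
curve, arXiv:1305.1009.

\bibitem{BK} D.~I.~Borisov, J.~K\v{r}\'{\i}\v{z}, Operator estimates for
non-periodically perforated domains with Dirichlet and nonlinear Robin
conditions: vanishing limit, arXiv:2204.04829.

\bibitem{BM21} D.~I.~Borisov, A.~I.~Mukhametrakhimova, Uniform convergence and
asymptotics for problems in domains finely perforated along a prescribed
manifold in the case of the homogenized Dirichlet condition, Sb. Math. 212:8
(2021), 1068--1121.

\bibitem{BM} D.~I.~Borisov, A.~I.~Mukhametrakhimova, Uniform convergence for
problems with perforation along a given manifold and with a nonlinear Robin
condition on the boundaries of cavities, Algebra i Analiz 35:4 (2023), 20--78;
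arXiv:2202.10767. Our references are to the arXiv version.

\bibitem{EFV} L.~Escauriaza, E.~B.~Fabes, G.~Verchota, On a regularity theorem
for weak solutions to transmission problems with internal Lipschitz boundaries,
Proc. Amer. Math. Soc. 115 (1992), 1069--1076.

\bibitem{FMM} E.~Fabes, I.~Mitrea, M.~Mitrea, On the boundedness of singular
integrals, Pacific J. Math. 189 (1999), 21--29.

\bibitem{GT} D.~Gilbarg, N.~S.~Trudinger, Elliptic Partial Differential
Equations of Second Order, 2nd ed., Springer, 1983.

\bibitem{GKL} A.~Girouard, M.~Karpukhin, J.~Lagac\'e, Continuity of eigenvalues
and shape optimisation for Laplace and Steklov problems, Geom. Funct. Anal. 31
(2021), 513--561.

\bibitem{GPS} D.~G\'omez, E.~P\'erez, T.~A.~Shaposhnikova, On homogenization of
nonlinear Robin type boundary conditions for cavities along manifolds and
associated spectral problems, Asymptot. Anal. 80 (2012), 289--322.

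\bibitem{KP} A.~Khrabustovskyi, M.~Plum, Operator estimates for homogenization
of the Robin Laplacian in a perforated domain, arXiv:2106.10216.

\bibitem{KT} A.~Khrabustovskyi, J.~Taskinen, Homogenization and operator
estimates for Steklov problems in perforated domains, arXiv:2603.25094.

\bibitem{L} P.~D.~Lax, Symmetrizable linear transformations, Comm. Pure Appl.
Math. 7 (1954), 633--647.

\bibitem{LOPS} M.~Lobo, O.~A.~Oleinik, M.~E.~P\'erez, T.~A.~Shaposhnikova, On
homogenization of solutions of boundary value problems in domains, perforated
along manifolds, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 25 (1997), 611--629.

\bibitem{MK} V.~A.~Marchenko, E.~Ya.~Khruslov, Homogenization of Partial
Differential Equations, Birkh\"auser, 2006.

\bibitem{McL} W.~McLean, Strongly Elliptic Systems and Boundary Integral
Equations, Cambridge University Press, 2000.

\bibitem{P} O.~Post, Spectral convergence of quasi-one-dimensional spaces, Ann.
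Henri Poincar\'e 7 (2006), 933--973.

\bibitem{R} D.~Ruiz, A note on the uniformity of the constant in the Poincar\'e
inequality, arXiv:1208.6045.

\end{thebibliography}

\end{document}
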